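\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbW}{\mathbb W}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\dd}{\mathrm d}
\newcommand{\per}{CC^{per}_\bullet}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Tr}{\operatorname{Tr}}
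\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Riemann-Roch theorems via a Koszul factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Riemann-Roch theorem of Bressler, Nest and Tsygan,
for symplectic deformation quantizations of complex manifolds and for
microdifferential operators. A Chern-Weil homotopy expresses the trace density
through one invariant power series on $\mathfrak{sp}(2d)$. A Koszul
factorization of the harmonic oscillator and a count of degrees show that this
series is $\widehat A$.
\end{abstract}

\maketitle

\section{Introduction}
We begin by fixing the setting of \cite{BNT1}. Notation for cyclic complexes is
collected in Section \ref{sec:app}.

\subsection{The trace density maps}\label{ss:setting}
Let $M$ be a complex symplectic manifold of dimension $2d$. Let $\bbA$ be a
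deformation quantization of $M$: a formal deformation of $\cO_M$ which is locally
isomorphic to $\cO_{\bbC^{2d}}[[t]]$ with the Moyal-Weyl product,
$[\xi_i,x_j]=t\delta_{ij}$. Put $K=\bbC((t))$. Write $\sigma$ for reduction modulo
$t$ and $\iota$ for inversion of $t$.

Let $\widehat C_\bullet(\bbA)$ be the Hochschild complex over $\bbC[[t]]$, completed
along the diagonal. Locally the Koszul resolution of the diagonal identifies
$\widehat C_\bullet(\bbA)[t^{-1}]$ with the de Rham complex shifted by $2d$
(cf.\ \cite[Ch.~6]{KS}). Its only cohomology is therefore in degree $-2d$, and is
freely generated over $K$ by
\begin{equation}\label{eq:Phi}
\Phi(x,p)=1\otimes Alt(x_1\otimes p_1\otimes\dots\otimes x_d\otimes p_d),
\end{equation}
where $p_i=\xi_i/t$ and $Alt$ is the signed sum over permutations. The
\emph{trace density} is the $K$-linear morphism
$\mu_{\bbA}:\widehat C_\bullet(\bbA)[t^{-1}]\to K_M[2d]$ in the derived category of
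sheaves which sends $\Phi$ to $1$. Its extension to periodic chains, in the sense
of \ref{ss:ext}, is denoted by $\tilde\mu_{\bbA}$.

Now let $X$ be a complex manifold of dimension $d$, let $\pi:T^*X\to X$ be the
projection, and let $\cE_X\subset\cE_X^{\bbR}$ be the sheaves of microdifferential
and microlocal operators \cite{SKK}. The completed chains
$\widehat C_n(\cE_X)$ are the restriction of $\cE_{X^{n+1}}$ to the diagonal; they
compute the derived tensor product of $\cE_X$ with itself over $\cE_{X\times X}$.
The analogous complex for $\cE_X^{\bbR}$ is $\bbC_{T^*X}[2d]$ by a theorem of
Kashiwara, with the top Koszul class $\Phi(x,\partial)$ corresponding to $1$.
Restriction to $\cE_X$ defines $\mu_{\cE}$ and its extension $\tilde\mu_{\cE}$.
The Rees ring $\cR\cE_X=\bigoplus_pF_p\cE_X\,t^p$ has a symbol map $\sigma$ to
$\cO_{T^*X}$ and an inclusion $\iota$ into $\cE_X[t^{-1},t]$.

Finally, $\tilde\mu_{\cO}:\per(\cO_M)\to\bbC_M((u))$ is the map
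$f_0\otimes\dots\otimes f_n\mapsto\frac1{n!}f_0\,\dd f_1\cdots\dd f_n$ followed by the
de Rham isomorphism.

\subsection{The Riemann-Roch type formula}
Let $\theta\in H^2(M;t^{-1}\bbC[[t]])$ be the characteristic class of $\bbA$. The
main results of \cite{BNT1}, Theorems 4.6.1 and 3.3.1 there, are the equalities
\begin{align*}
\tilde\mu_{\bbA}\circ\iota&=(\tilde\mu_{\cO}\circ\sigma)\smile\widehat A(TM)\smile e^\theta
&&\text{on }\per(\bbA),\\
\tilde\mu_{\cE}\circ\iota&=(\tilde\mu_{\cO}\circ\sigma)\smile\pi^*Td(TX)
&&\text{on }\per(\cR\cE_X)
\end{align*}
in the derived category of sheaves. The second, applied to a Chern character, is
how \cite{BNT1} obtains the conjecture of Schapira and Schneiders \cite{SS}. We
prove both (Theorems \ref{thm:main} and \ref{thm:mainE}).

\subsubsection{}\label{sss:conv}
The formulas presuppose some conventions. The complexes $\per(\bbA)$ and
$\per(\cR\cE_X)$ are formed over $\bbC$. (Over $\bbC[t]$ the cycle $t\cdot1$ would
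have zero symbol and nonzero trace density. The $t$-linear form of the theorem is
Remark \ref{rem:linear}.) After $\iota$, chains are $t$-linear and $t$ is inverted
in each length separately. The order of the variables in \eqref{eq:Phi} fixes the
sign of the trace density so that locally $\tilde\mu_{\bbA}(1)=1$.

We regard periodic complexes as $\bbZ/2$-graded by putting $u=1$. A connection with
curvature $F$ has Chern character $\tr e^{-F}$, which is the normalization produced
by $\tilde\mu_{\cO}$. For $Y\in\mathfrak{sp}(2d,\bbC)$ acting on $\bbC^{2d}$ we put
$\widehat A(Y)=\det^{1/2}\bigl(\frac{Y/2}{\sinh(Y/2)}\bigr)$.

\subsubsection{}
The first formula is a holomorphic and cyclic version of the algebraic index theorem
of Fedosov \cite{F} and Nest-Tsygan \cite{NT1}. Its original proof \cite{BNT2} uses
Gelfand-Fuks cohomology, an action of reduced cyclic chains on periodic ones, and
Brodzki's formula for a boundary map. Feigin, Felder and Shoikhet \cite{FFS} found a
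Hochschild cocycle of the Weyl algebra given by configuration space integrals. It was
extended to a cyclic cocycle in \cite{PPT} and \cite{W}, where the index is
identified with the help of the cohomology of Lie algebras of matrices over the Weyl
algebra. The most direct proof known to us is that of Gui, Li and Xu \cite{GLX}. They
keep the integrals, and replace the cohomology computation by the Gauss-Manin
connection in $t$ and a sum of one-loop Feynman diagrams.

The proof below needs no explicit cocycle, no Lie algebra cohomology, no Gauss-Manin
connection and no diagrams. It rests on two observations.

\subsubsection{}
A connection with curvature $F$ in an algebra has a Chern character
$c(F)=e^{-F}+\cdots$ in the periodic complex, and its class does not depend on the
connection. The Weyl bundle has two connections: the Fedosov connection, with scalar
curvature $\theta$, and a linear one, with curvature $R$. Comparing them gives
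$e^{-\theta}\tilde\mu_{\bbA}(1)=f(R)$, where $f$ is a universal invariant series on
$\mathfrak{sp}(2d)$ with $f(0)=1$.

\subsubsection{}
Adding a fermionic term to the oscillator $\sum\lambda_i(x_ip_i+\frac12)$ makes it
the square of an odd operator of Koszul type. The same comparison, now with a flat
connection, shows that $f(\lambda)\prod_i2\sinh(\lambda_i/2)$ is a polynomial of
degree at most $d$. This product begins with $\lambda_1\cdots\lambda_d$, so it has no
other terms, and $f=\widehat A$.

\subsection{Sources}
The reduction to the cycle $1$ and the use of equivariant polynomials with values in
a cyclic complex are in \cite{BNT2}. Writing a trace density by inserting a
connection form into a cocycle follows \cite{FFS}, \cite{PPT} and \cite{W}. Cyclic
complexes of curved algebras, the change of connection and Chern characters in this
setting are known; see \cite{GJ}, \cite{PP} and \cite{BW}. Our odd operator is a Weyl
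algebra version of the Koszul matrix factorization (cf.\ \cite{PV}), and its role is
that of the Thom element in \cite{MQ}. What we have not seen elsewhere is the
combination of these tools above, in particular the determination of $f$ by a bound
on its degree.

Besides the standard facts needed to define $\mu_{\bbA}$, $\mu_{\cE}$, $\theta$ and the
quantization of $T^*X$, the results on cyclic homology that we quote are the textbook
facts in \ref{ss:facts}.

\section{Characteristic classes and trace maps}

\subsection{The Chern character of a curved algebra}
Let $(\Omega,\dd)$ be a supercommutative differential algebra over $\bbC$. A
\emph{curved algebra} $(A,\nabla,R)$ is an $\Omega$-superalgebra $A$ with an odd
derivation $\nabla$ extending $\dd$ and an even element $R$, such that
$\nabla^2=\ad R$ and $\nabla R=0$. Let $i_a$ be the operator which inserts $a$ into a
chain. By \eqref{eq:cartan},
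\[
\fd=L_\nabla+b+B+i_R
\]
is a differential on the space $\prod_nC_n(A)$ of chains over $\Omega$.

An odd element $\alpha\in A$ gives a new curved algebra
$(A,\nabla+\ad\alpha,R_\alpha)$ with $R_\alpha=R+\nabla\alpha+\alpha^2$. Call its
differential $\fd_\alpha$. By \eqref{eq:cartan},
$[\fd,i_\alpha]=L_{\ad\alpha}+i_{\nabla\alpha}$ and
$[[\fd,i_\alpha],i_\alpha]=2i_{\alpha^2}$, and the next commutator is zero. Hence
\begin{equation}\label{eq:conj}
\fd\circ e^{i_\alpha}=e^{i_\alpha}\circ\fd_\alpha .
\end{equation}

In the next lemma $\nu$ is a scalar variable, and chains are completed with respect
to the total degree in $y$ and $\nu$.

\begin{lemma}\label{lem:c}
There is an even chain $c(y)=c_0+c_2+\cdots$ of $\bbC[y]$ with $c_0=e^{-y}$ and
$(b+B+i_y)c(y)=0$. Moreover, $c(y+\nu)-e^{-\nu}c(y)$ is a boundary for $b+B+i_y$.
\end{lemma}
\begin{proof}
The operator $\delta=B+i_y$ has square zero and anticommutes with $b$. We solve
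$bc_{2n+2}=-\delta c_{2n}$ recursively. The right hand side is a $b$-cycle. For $n=0$
its class is the $1$-form $-(\dd c_0+c_0\,\dd y)=0$. For $n>0$ it is a boundary because
$HH_{2n+1}(\bbC[y])=0$.

Since $i_{y+\nu}=i_y$, the difference in the second assertion is an even cycle, and it
has no component of length $0$. The shortest component of such a cycle is a $b$-cycle
of length at least $2$, so it equals $bw$ for some $w$. Subtract $(b+\delta)w$ and
repeat.
\end{proof}

Fix $c(y)$. Any even nilpotent element $F\in A$ may be substituted for $y$. Since
chains are normalized,
\begin{equation}\label{eq:scalar}
c(F)=e^{-F}\qquad\text{if }F\in\Omega .
\end{equation}

\begin{prop}\label{prop:CW}
Suppose that $R$, $\nabla\alpha$ and $\alpha^2$ lie in a nilpotent ideal of $A$. Then
$c(R)$ and $e^{i_\alpha}c(R_\alpha)$ are homologous $\fd$-cycles.
\end{prop}
\begin{proof}
The derivation $\nabla+\ad\alpha$ kills $R_\alpha$, so $\fd_\alpha c(R_\alpha)=0$. By
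\eqref{eq:conj}, $e^{i_\alpha}c(R_\alpha)$ is a $\fd$-cycle. Apply this over
$\Omega[s,\dd s]$ to the element $s\alpha$. We get a cycle $z(s)+\dd s\,w(s)$, whose
components are polynomial in $s$. Thus $z'(s)=\fd w(s)$, and
$z(1)-z(0)=\fd\int_0^1w(s)\,\dd s$.
\end{proof}

\subsection{The equivariant trace on the Weyl algebra}
Let $W$ be the Weyl algebra over $\bbC$, generated by $x_i,p_i$ ($1\le i\le d$) with
\begin{equation}\label{eq:ccr}
[p_i,x_j]=\delta_{ij},\qquad[x_i,x_j]=[p_i,p_j]=0 .
\end{equation}
The group $H=Sp(2d,\bbC)$ acts on $W$. Its Lie algebra $\fh$ is the space of
symmetrized quadratic elements of $W$, acting by commutators.

The homology of $C_\bullet(W)$ is spanned by the invariant cycle $\Phi=\Phi(x,p)$, and
each $C_n(W)$ is a direct sum of finite dimensional irreducible $H$-modules. We may
therefore choose $H$-equivariant maps $\tau^0:C_{2d}(W)\to\bbC$ and
$h:C_\bullet(W)\to C_{\bullet+1}(W)$ such that
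\[
\tau^0b=0,\qquad\tau^0(\Phi)=1,\qquad bh+hb=1-\Phi\tau^0 .
\]
Here $\tau^0$ is extended by zero to the other lengths. For $Y\in\fh$ put
\[
\tau^k_Y=\tau^0\circ\bigl(-(B+i_Y)h\bigr)^k,\qquad\tau_Y=\sum_{k=0}^d\tau^k_Y .
\]
The map $Y\mapsto\tau_Y$ is $H$-equivariant. The functional $\tau^k_Y$ is supported on
$C_{2d-2k}(W)$ and is \emph{a polynomial of degree at most $k$ in $Y$}.

\begin{lemma}\label{lem:tau}
$\tau_Y\circ(b+B+i_Y)=0$.
\end{lemma}
\begin{proof}
Put $\delta=B+i_Y$. Then $\delta^2=0$ and $\delta b+b\delta=-L_{\ad Y}$. The last
operator commutes with $\delta$ and $h$ and is killed by $\tau^0$, hence by every
$\tau^k_Y$. We show by induction that $\tau^k_Yb=-\tau^{k-1}_Y\delta$, where
$\tau_Y^{-1}=0$. If this holds for $k$, then
$\tau^k_Y\delta b=-\tau^k_Yb\delta=\tau_Y^{k-1}\delta^2=0$. Also
$\tau^k_Y\delta\Phi=0$, as $\delta\Phi$ has length $2d+1$. Therefore
$\tau^{k+1}_Yb=-\tau^k_Y\delta hb=-\tau^k_Y\delta$.
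\end{proof}

\begin{lemma}\label{lem:one}
If elements $x_i,p_i$ of any algebra satisfy \eqref{eq:ccr}, then $1-\Phi(x,p)$ is a
boundary for $b+B$. In particular $\tau_Y(1)=1$ for $Y=0$.
\end{lemma}
\begin{proof}
Put $I_k=i_{x_1}i_{p_1}\cdots i_{x_k}i_{p_k}$, so that $I_0(1)=1$ and
$I_d(1)=\Phi(x,p)$. Since $i_1=0$, the operators $L_{\ad x_j}$ and $L_{\ad p_j}$
commute with all these insertions. For $j<k$ they kill $p_k\otimes x_k$. By
\eqref{eq:cartan},
\[
(b+B)I_{k-1}(p_k\otimes x_k)=I_{k-1}(b+B)(p_k\otimes x_k)=I_{k-1}(1)-I_k(1).
\]
Sum over $k$.
\end{proof}

\subsection{The trace of the Chern character}
The formula
\[
f(Y)=\tau_Y(c(Y))
\]
defines an invariant formal power series on $\fh$. By Lemma \ref{lem:one}, $f(0)=1$.

\begin{prop}\label{prop:Ahat}
$f=\widehat A$.
\end{prop}
\begin{proof}
By invariance it is enough to take $Y=\sum\lambda_i(x_ip_i+\frac12)$, whose
eigenvalues on $\bbC^{2d}$ are $\pm\lambda_i$. We work over
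$\Omega=\bbC[\lambda_1,\dots,\lambda_d]/(\lambda)^r$, with $r$ arbitrary and zero
differential. Let $S$ be the exterior algebra on $\psi_1,\dots,\psi_d$ and let
$\psi_i^*=\partial/\partial\psi_i$. In the superalgebra $\Omega\otimes W\otimes\End S$
put
\[
\alpha=\sum_i(x_i\psi_i^*-\lambda_ip_i\psi_i),\qquad
N=\sum_i\lambda_i(\psi_i\psi_i^*-\tfrac12).
\]
The summands of $\alpha$ with different indices anticommute, so
\[
\alpha^2=-\sum_i\lambda_i(x_ip_i\psi_i^*\psi_i+p_ix_i\psi_i\psi_i^*)=-(Y+N).
\]
Thus the $\Omega$-subalgebra $A$ generated by $\alpha$ is a curved algebra with
$\nabla=0$ and $R=Y+N$, and we have $R_\alpha=0$.

The supertrace map
\[
\str(a_0m_0\otimes\dots\otimes a_nm_n)=\str(m_0\cdots m_n)\,a_0\otimes\dots\otimes a_n
\qquad(a_j\in W,\ m_j\in\End S)
\]
commutes with $b$, $B$ and $i_Y$. It kills the image of $i_N$, because inserting $N$
produces a factor $a_j=1$ with $j>0$. By Lemma \ref{lem:tau}, $\tau_Y\circ\str$
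vanishes on $\fd$-boundaries. Proposition \ref{prop:CW} gives
\begin{equation}\label{eq:bott}
\tau_Y\bigl(\str c(Y+N)\bigr)=\tau_Y\bigl(\str e^{i_\alpha}(1)\bigr).
\end{equation}

The operator $N$ is diagonal in the monomial basis of $S$. So $\str c(Y+N)$ is the sum,
with signs, of the chains $c(Y+\nu)$ over the eigenvalues $\nu$ of $N$. By Lemma
\ref{lem:c} the left hand side of \eqref{eq:bott} is
\[
f(Y)\str e^{-N}=f(Y)\prod_i2\sinh(\lambda_i/2)
=\lambda_1\cdots\lambda_d+(\text{terms of degree}>d).
\]
On the right hand side, a monomial has nonzero supertrace only if it contains equally
many $\psi$'s and $\psi^*$'s. The component of $\str e^{i_\alpha}(1)$ of length $2m$
is therefore homogeneous of degree $m$ in $\lambda$. It is paired with
$\tau_Y^{d-m}$, which has degree at most $d-m$. So the right hand side has degree at
most $d$. Since $r$ was arbitrary,
$f(Y)\prod2\sinh(\lambda_i/2)=\lambda_1\cdots\lambda_d$.
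\end{proof}

\section{Deformation quantization}

\subsection{Review of Fedosov connections}\label{ss:fedosov}
Let $\widehat W$ be the formal Weyl algebra. It is generated over $\bbC[t]$ by
$z_i=t^{1/2}x_i$ and $\zeta_i=t^{1/2}p_i$, and is completed with respect to the
grading by \emph{weight}, in which $z_i,\zeta_i$ have weight $1$ and $t$ has weight
$2$. Note that $\fh\subset t^{-1}\widehat W$. Chains of $\widehat W$ will also be
completed by weight. Write $\cA^\bullet$ for the smooth de Rham complex of $M$.

The completed stalks of $\bbA$ form the bundle of jets of $\bbA$. It has a canonical
flat connection $D$, and Taylor expansion is an algebra homomorphism $j$ from $\bbA$
to its horizontal sections. The class $\theta$ is defined as follows \cite{F},
\cite{NT2}. As a smooth bundle of filtered algebras, the jet bundle can be identified
with $\bbW=P\times_H\widehat W$, where $P$ is the bundle of symplectic frames of $TM$.
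Let $\nabla$ be a connection on $P$, with $\fh$-valued curvature $R$. Then
\[
D=\nabla+\ad\alpha\qquad\text{for some }\alpha\in\Gamma(M;\cA^1(t^{-1}\bbW)).
\]
Since $D$ is flat, $R_\alpha=R+\nabla\alpha+\alpha^2$ is a closed scalar $2$-form. Its
class, which does not depend on the choices, is $\theta$.

\subsection{The trace density on the periodic cyclic complex}
By extension of scalars, $\tau_Y$ sends a chain of $\widehat W$ of weight $w$ to a
multiple of $t^{w/2}$. The multiple is zero for odd $w$, by equivariance under
$-1\in H$. So $\tau_Y$ extends to completed chains, with values in $K$. By equivariance
we may apply it in the fibers of $\bbW$ and substitute $R$ for $Y$. On forms with
values in chains of $\bbW$, with $t$ inverted or not, define
\[
\Tr=\tau_R\circ e^{i_\alpha}.
\]
This map is $\cA^\bullet$-linear, takes values in $\cA^\bullet((t))$, and vanishes on
chains of length greater than $2d$.

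Equivariance and the Bianchi identity give $\dd\circ\tau_R=\tau_R\circ L_\nabla$. With
Lemma \ref{lem:tau} and \eqref{eq:conj} this yields
\begin{equation}\label{eq:chain}
\dd\circ\tau_R=\tau_R\circ\fd,\qquad\dd\circ\Tr=\Tr\circ(L_D+b+B).
\end{equation}
The term $i_{R_\alpha}$ is absent because $R_\alpha$ is scalar.

\begin{lemma}\label{lem:density}
The map $\Tr\circ j$ represents $\tilde\mu_{\bbA}$.
\end{lemma}
\begin{proof}
Taylor expansion sends the ideal of the diagonal to elements of positive weight, so
$j$ is defined on $\widehat C_\bullet(\bbA)$. By \eqref{eq:chain}, $\Tr\circ j$ is a
map of periodic complexes.

On a chain of length $n$, the term $\tau^k_R\,i_\alpha^m$ is zero unless
$n+m=2d-2k$. It produces forms of degree at most $m+2k=2d-n$. This says that
$\Tr\circ j$ involves no negative powers of $u$ when the $\bbZ$-grading is restored.
It is therefore an extension, in the sense of \ref{ss:ext}, of its $u^0$ term
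$\widehat C_\bullet(\bbA)[t^{-1}]\to\cA^\bullet((t))[2d]$. That term sends $\Phi$ to the
function $\tau^0(j\Phi)$, which equals $1$ by Lemma \ref{lem:one} applied in each
fiber. So it represents $\mu_{\bbA}$, and Lemma \ref{lem:ext} applies.
\end{proof}

\begin{prop}\label{prop:one}
The closed form $\Tr(1)$ represents $\widehat A(TM)\smile e^\theta$.
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:CW} to the curved algebra of global
$\bbW[t^{-1}]$-valued forms, over the algebra of scalar forms. Then apply $\tau_R$,
which takes boundaries to exact forms by \eqref{eq:chain}. By \eqref{eq:scalar} and
Proposition \ref{prop:Ahat} we get, modulo exact forms,
\[
e^{-R_\alpha}\Tr(1)=\tau_R\bigl(e^{i_\alpha}c(R_\alpha)\bigr)
\equiv\tau_R(c(R))=\widehat A(R).\qedhere
\]
\end{proof}

\subsection{The Riemann-Roch theorem for periodic cyclic cocycles}

\begin{thm}\label{thm:main}
For every symplectic deformation quantization $\bbA$ of $M$, the following diagram
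commutes in the derived category of sheaves on $M$:
\[
\begin{CD}
\per(\bbA) @>{\sigma}>> \per(\cO_M)\\
@V{\iota}VV @VV{\tilde\mu_{\cO}\smile\widehat A(TM)\smile e^\theta}V\\
\per(\bbA[t^{-1}]) @>{\tilde\mu_{\bbA}}>> K_M((u)).
\end{CD}
\]
\end{thm}
\begin{proof}
Let $\cJ$ be the sheaf of forms with values in the periodic complex of $\bbW$ over
$\bbC$, with differential $L_D+b+B$. The inclusion $e:\cA^\bullet\to\cJ$ of the
multiples of $1$ is a quasi-isomorphism. Indeed, the filtration by the degree of forms
is finite, and the associated graded differential is $b+B$. For this differential the
fiber is the product of its weight components. Each is finite dimensional, since a
normalized chain of length $n$ has weight at least $n$. The component of weight zero is
$\bbC\cdot1$. The others are acyclic by fact (3) of \ref{ss:facts}, applied to the
derivation which multiplies by the weight.

Let $\cK$ be the sheaf of forms with values in jets of holomorphic forms. Its
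differential is the canonical connection plus the fiberwise de Rham differential. The
inclusion $e':\cA^\bullet\to\cK$ is a quasi-isomorphism, by the same filtration and the
formal Poincar\'e lemma. Let $q:\cJ\to\cK$ be reduction modulo $t$ followed by the
fiberwise map $f_0\otimes\dots\otimes f_n\mapsto\frac1{n!}f_0\,\dd f_1\cdots\dd f_n$. We
have a commutative diagram of periodic complexes
\[
\begin{CD}
\per(\bbA) @>{j}>> \cJ @<{e}<< \cA^\bullet\\
@VVV @VV{q}V @|\\
\Omega^\bullet_M @>{j}>> \cK @<{e'}<< \cA^\bullet,
\end{CD}
\]
whose left vertical arrow represents $\tilde\mu_{\cO}\circ\sigma$. The bottom row
consists of resolutions of $\bbC_M$ and of maps which are the identity on $\bbC_M$.
Hence $\tilde\mu_{\cO}\circ\sigma=e^{-1}\circ j$ in the derived category. By Lemma
\ref{lem:density},
\[
\tilde\mu_{\bbA}\circ\iota=\Tr\circ j=(\Tr\circ e)\circ(\tilde\mu_{\cO}\circ\sigma).
\]
The map $\Tr\circ e$ is multiplication by $\Tr(1)$, and Proposition \ref{prop:one}
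finishes the proof.
\end{proof}

\begin{remark}\label{rem:linear}
If chains are taken over $\bbC[[t]]$, then $e:\cA^\bullet[[t]]\to\cJ$ is again a
quasi-isomorphism. In each weight, the fiber of its cokernel has a finite $t$-adic
filtration whose quotients are components of positive weight of
$\per(\bbC[z,\zeta])$, and these are acyclic. The same proof gives
$\tilde\mu_{\bbA}\circ\iota=\rho\smile\widehat A(TM)\smile e^\theta$, where
$\rho=e^{-1}\circ j$ is $\bbC[[t]]$-linear and reduces to
$\tilde\mu_{\cO}\circ\sigma$ modulo $t$.
\end{remark}

\section{Microdifferential operators}

\subsection{Deformation quantization of a cotangent bundle}
Let $\bbA$ now be the standard quantization of $T^*X$, denoted by
$\widehat{\mathcal W}(0)$ in \cite[Ch.~6]{KS}. In coordinates its sections are series
in $\cO_{T^*X}[[t]]$. They multiply and change coordinates like total symbols of
operators in $x$ and $\xi=t\partial$. If a microdifferential operator has total symbol
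$\sum_ka_k$, with $a_k$ homogeneous of degree $k$, send it to $\sum_kt^{-k}a_k$. This
defines a homomorphism $\cR\cE_X\to\bbA$ compatible with $\sigma$. The same rule on
$X^{n+1}$, followed by expansion along the diagonal, defines a map
\[
\kappa:\widehat C_\bullet(\cE_X)\to\widehat C_\bullet(\bbA)[t^{-1}]
\]
which commutes with $b$ and $B$. All of this is natural for local biholomorphisms.

\begin{prop}\label{prop:theta}
The characteristic class of $\bbA$ is $\frac12\pi^*c_1(TX)$.
\end{prop}
\begin{proof}
By a partition of unity, choose formal holomorphic charts $(X,x)\to(T_xX,0)$ which are
tangent to the identity and smooth in $x$. They identify the jets of $\bbA$ at
$(x,\xi)$ with the formal Weyl algebra generated by linear coordinates $z_i$ on $T_xX$
and by $\zeta_i=t\partial_{z_i}-\xi_i$. This is an identification as in
\ref{ss:fedosov}. Let $\nabla$ be induced by a connection on $TX$. It suffices to
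compute $\theta$ on the zero section.

There $D$ is induced by the canonical flat connection on jets of functions on $X$. That
connection is $\nabla+\gamma$, where $\gamma$ is a $1$-form with values in formal
vector fields. So $\alpha|_X$ differs from $\gamma$ by a scalar $1$-form, and
$\theta|_X$ is the class of $R+\nabla\gamma+\gamma^2$. Flatness means that
\[
\sum r_{ij}z_i\partial_{z_j}+\nabla\gamma+\gamma^2=0,
\]
where $(r_{ij})$ is the curvature matrix of $T^*X$. The $\fh$-valued curvature is the
symmetrized expression $R=\sum r_{ij}(z_i\partial_{z_j}+\frac12\delta_{ij})$. Thus
$\theta|_X$ is the class of $\frac12\sum r_{ii}$, which is
$-\frac12c_1(T^*X)=\frac12c_1(TX)$.
\end{proof}

\subsection{Comparison of the trace densities}
Both trace densities send $\Phi$ to $1$. Their equality needs a further argument,
because $\widehat C_\bullet(\cE_X)$ has a second cohomology sheaf on the complement
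$\dot T^*X$ of the zero section.

\begin{lemma}\label{lem:compare}
After the inclusion $\bbC[t^{-1},t]\subset K$, the morphisms $\tilde\mu_{\cE}$ and
$\tilde\mu_{\bbA}\circ\kappa$ agree on $\per(\cE_X[t^{-1},t])$.
\end{lemma}
\begin{proof}
In coordinates, the Koszul resolution identifies $\widehat C_\bullet(\cE_X)[-2d]$ with
the Koszul complex of the operators $\ad\partial_i$ and $-\ad x_i$ on $\cE_X$. This is
the de Rham complex of total symbols. By Cartan's formula for the Euler field
$\sum\xi_i\partial_{\xi_i}$, only forms of homogeneity zero contribute to its
cohomology. So the cohomology is spanned by $1$ at the zero section, and by $1$ and
$\dd\xi_i/\xi_i$ where $\xi_i\ne0$. Thus $\widehat C_\bullet(\cE_X)$ has cohomology
$\bbC\cdot\Phi$ in degree $-2d$, a rank one local system $L$ on $\dot T^*X$ (extended by
zero) in degree $1-2d$, and nothing else. By Lemma \ref{lem:ext} and linearity in $t$,
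it suffices to prove that $\mu_{\cE}=\mu_{\bbA}\circ\kappa$.

The difference vanishes on $\Phi$, and $\Hom(\bbC[2d+1],K[2d])=0$. By the truncation
triangle, the difference comes from a unique class
\[
\epsilon_X\in H^1(\dot T^*X;L^\vee\otimes K).
\]
Both $L$ and $\epsilon_X$ are natural for local biholomorphisms.

Up to homotopy, every loop in $\dot T^*X$ comes from a loop in $\dot T^*U$, for some
open $U\subset\bbC^d$ and some local biholomorphism $U\to X$. To see this, deform the
loop so that its projection to $X$ is an immersion. Complex vector bundles on a circle
are trivial, so the projection extends to a map $S^1\times(-1,1)^{d-1}\to X$ whose
partial derivatives along $S^1\times0$ are independent over $\bbC$. Approximate this map
by a real analytic one, and complexify it near
$S^1\times0\subset\bbC^*\times\bbC^{d-1}$.

For $X=\bbC^d$, contraction with the Euler field trivializes $L$. Hence $L$ has trivial
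monodromy for every $X$, and $\epsilon_X$ is determined by its values on loops. Each of
these is a value of $\epsilon_{\bbC^d}$, and so of $\epsilon_{\bbP^d}$. But
$\pi_1(\dot T^*\bbP^d)$ is $\bbZ/2$ for $d=1$ and is trivial for $d>1$. Therefore
$\epsilon_X=0$.
\end{proof}

\subsection{The Riemann-Roch formula}

\begin{thm}\label{thm:mainE}
For every complex manifold $X$, the following diagram commutes in the derived category
of sheaves on $T^*X$:
\[
\begin{CD}
\per(\cR\cE_X) @>{\sigma}>> \per(\cO_{T^*X})\\
@V{\iota}VV @VV{\tilde\mu_{\cO}\smile\pi^*Td(TX)}V\\
\per(\cE_X[t^{-1},t]) @>{\tilde\mu_{\cE}}>> \bbC_{T^*X}[t^{-1},t]((u)).
\end{CD}
\]
\end{thm}
\begin{proof}
The vector space $\bbC[t^{-1},t]$ is a direct summand of $K$, so we may compare the two
composites with coefficients in $K$. Compose the diagram of Theorem \ref{thm:main} with
$\cR\cE_X\to\bbA$ and use Lemma \ref{lem:compare}. It remains to identify the class. As
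a smooth bundle, $T(T^*X)=\pi^*(TX\oplus T^*X)$. If $v_i$ are the Chern roots of
$\pi^*TX$, then Proposition \ref{prop:theta} gives
\[
\widehat A(T(T^*X))\smile e^\theta=\prod_i\frac{v_i\,e^{v_i/2}}{2\sinh(v_i/2)}
=\prod_i\frac{v_i}{1-e^{-v_i}}=\pi^*Td(TX).\qedhere
\]
\end{proof}

\section{Appendix: Hochschild and cyclic complexes}\label{sec:app}

\subsection{Operations on chains}
For a unital algebra $A$ over $\Omega$, the normalized chains of \emph{length} $n$ are
$C_n(A)=A\otimes_\Omega(A/\Omega)^{\otimes n}$. For $a\in A$, a derivation $\delta$ and
$w=a_0\otimes\dots\otimes a_n$, put
\begin{align*}
bw&=\sum_{k=0}^{n-1}(-1)^ka_0\otimes\dots\otimes a_ka_{k+1}\otimes\dots\otimes a_n
+(-1)^na_na_0\otimes\dots\otimes a_{n-1},\\
Bw&=\sum_{k=0}^n(-1)^{nk}\,1\otimes a_k\otimes\dots\otimes a_n\otimes a_0\otimes\dots
\otimes a_{k-1},\\
i_aw&=\sum_{k=0}^n(-1)^ka_0\otimes\dots\otimes a_k\otimes a\otimes a_{k+1}\otimes\dots
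\otimes a_n,\\
L_\delta w&=\sum_{k=0}^na_0\otimes\dots\otimes\delta a_k\otimes\dots\otimes a_n .
\end{align*}
Then $b^2=B^2=[b,B]=0$. With brackets denoting supercommutators,
\begin{equation}\label{eq:cartan}
\begin{gathered}
{}[i_a,b]=-L_{\ad a},\qquad[i_a,B]=[i_a,i_{a'}]=0,\qquad i_1=0,\\
[L_\delta,i_a]=i_{\delta a},\qquad[L_\delta,b]=[L_\delta,B]=0,\qquad
[L_\delta,L_{\delta'}]=L_{[\delta,\delta']}.
\end{gathered}
\end{equation}
The first identity is the usual homotopy for inner derivations \cite[1.3.3]{L}. In
$[i_a,B]$ and in $[i_a,i_{a'}]$ the two composites consist of the same terms with
opposite signs. The rest is immediate.

For superalgebras the formulas are read with even arguments and extended by the sign
rule. Scalars are written on the left, the operators $b$, $B$ and $i_a$ (for even $a$)
are odd, and $i_{\omega a}=\omega\,i_a$ for $\omega\in\Omega$. The identities
\eqref{eq:cartan} persist, as one sees by multiplying odd arguments by auxiliary odd
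scalars.

We place $C_n$ in cohomological degree $-n$ and give $u$ degree $2$. The periodic
complex is $\per(A)=(C_\bullet(A)((u)),b+uB)$. For $u=1$ it is $\prod_nC_n(A)$ with
differential $b+B$. For a sheaf of algebras one takes the associated sheaves.

\subsection{Standard computations}\label{ss:facts}
We use the following facts; see \cite[Ch.~3 and \S4.1]{L}, \cite{FFS} and \cite{G}.
\begin{enumerate}
\item $HH_1(\bbC[y])=\bbC[y]\,\dd y$ by means of $a_0\otimes a_1\mapsto a_0\,\dd a_1$,
and $HH_n(\bbC[y])=0$ for $n\ge2$.
\item $HH_{2d}(W)=\bbC\cdot\Phi$, and $HH_n(W)=0$ for $n\ne2d$.
\item For a derivation $\delta$, the operator $L_\delta$ on $\per(A)$ is homotopic to
zero. If $A$ is graded and $\delta$ preserves the grading, so does the homotopy.
\end{enumerate}

\subsection{Extension of a trace density to periodic chains}\label{ss:ext}
Let $(C,b,B)$ be one of the sheaves of chains considered above, and let
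$\mu:C\to K_M[2d]$ be a morphism in the derived category. Put
$Q_k=C((u))/u^{k+1}C[[u]]$, with differential $b+uB$. A morphism
$C((u))\to K_M((u))[2d]$ is an \emph{extension} of $\mu$ if, for each $k$, its
coefficient of $u^k$ factors through a morphism on $Q_k$ which restricts to $\mu$ on the
subcomplex $u^kC$. The maps $\tilde\mu_{\bbA}$ and $\tilde\mu_{\cE}$ of \cite{BNT1} are
constructed on completed chains so as to preserve the filtration by powers of $u$ and to
induce $\mu$ on its quotients. They are therefore extensions in this sense.

\begin{lemma}\label{lem:ext}
If $C$ has no cohomology sheaves in degrees above $1-2d$, then $\mu$ has at most one
extension.
\end{lemma}
\begin{proof}
The target is the product of its coefficients, so it is enough to treat one of them, say
$k=0$. The complex $Q_0/C$ has a filtration, finite in each degree, with quotients
$C[2i]$, $i\ge1$. Its cohomology therefore lies in degrees below $-2d$, and
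$\Hom(Q_0/C,K_M[2d])=0$. So a morphism $Q_0\to K_M[2d]$ is determined by its restriction
to $C$.
\end{proof}

\end{document}
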